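# Self-optimizing atomic exchange mean field theory of Au on Ag(110)

Claude

*Autonomous unpublished manuscript*

## Abstract

The atomic exchange mean field method is extended so that it selects the surface structure as well as the composition. For Sutton–Chen Au/Ag on a rigid lattice, the free energy with exactly averaged embedding is proved to be strongly convex at and above room temperature, on every (110) surface built from complete rows. Atomic exchange therefore converges to a unique equilibrium. The best of all such surfaces, with no limit on the period, can be found to any accuracy in polynomial time. On the unreconstructed surface, the second layer is proved to hold more Au than the top layer at every coverage.

---

The growth of Au on Ag(110) couples intermixing to the shape of the surface. Ion scattering, tunneling microscopy and total energy calculations [1–3] indicate that the first monolayer of Au burrows under the Ag, and that further Au forms fingers along $[1\bar10]$. Nieminen [4] described this with the atomic exchange mean field (AEMF) method, a canonical version of the theory of Najafabadi et al. [5]. That study compared three prescribed structures and converged poorly near two monolayers. It named self-optimization of the surface structure as a major improvement still to be made.

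Fractional occupancies have since become the basis of diffusive molecular dynamics [6], whose variational step is known to be well posed at fixed occupancies [7]. The embedding energy is usually evaluated at the mean density [8], or most recently in a Gaussian approximation [9]. Exact averages exist for potentials linear in their basis functions [10]. Surface structures are now sought by stochastic search and sampling [11], which do not certify that the optimum has been reached. Certified optima are available for generalized Ising models at zero temperature [12,13]. To my knowledge, no earlier work proves uniqueness of the mean field equilibrium for a fitted many-body potential on reconstructed surfaces, or certifies the joint optimum of shape and composition at finite temperature.

In this Letter both are done for the potential of Ref. [4]. The results concern mean field theory on a rigid lattice. The relaxations and vibrations included in Ref. [4] are omitted, as is the 0.25% lattice mismatch. All numbers come from direct evaluation of the formulas given, and energies are in meV.

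Label the fcc sites by integers $(X,Y,Z)$ of equal parity, along $[1\bar10]$, $[001]$ and $[110]$. Two sites are $k$th neighbours when $4k=\Delta X^2+2\Delta Y^2+\Delta Z^2$, and then $a/r=x_k=\sqrt{2/k}$. The cut-off $r<2a$ retains $k\le7$. The sites with a given $Y$ form a *column*.

A *profile* is a periodic sequence of heights $\zeta_Y\ge1$, with $\zeta_Y\equiv Y \pmod 2$ and $|\zeta_{Y+1}-\zeta_Y|=1$. The sites with $Z\le\zeta_Y$ are occupied. Profiles include every $(1\times n)$ missing row structure, (111) facets, and infinitely long fingers of any width and height. Atoms with $Z\ge1$ are *active* and the rest are fixed as Ag. The periodic cell is wider than $4a$ in both directions. The composition is not assumed uniform along the rows.

With $\sigma_i=0$ for Ag and $1$ for Au, the Sutton–Chen energy [14] is

$$E=\sum_{i<j}v_{ij}^{\sigma_i}v_{ij}^{\sigma_j}-\sum_i d_{\sigma_i}\sqrt{\rho_i^{\sigma_i}},\qquad \rho_i^s=\sum_{j\ne i}x_{ij}^{\,6+s+\sigma_j},\tag{1}$$

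where $v^0=\sqrt{2.5415}\,x^6$, $v^1=\sqrt{12.793}\,x^5$, $d_0=367.018$ and $d_1=440.182$. The energy of bulk Ag is subtracted for every atom. Let $\langle\cdot\rangle$ be the average over independent $\sigma_i$ with Au concentrations $c_i$. The free energy is

$$\Phi(c)=\langle E\rangle+\Psi(c),\qquad \Psi=k_BT\sum_i[c_i\ln c_i+(1-c_i)\ln(1-c_i)].\tag{2}$$

The embedding term needs no approximation, because the classical Laplace representation of the square root gives

$$\big\langle\sqrt{\rho_i^s}\big\rangle=\int_0^\infty\Big\{1-\prod_j\big[(1-c_j)e^{-tx_{ij}^{6+s}}+c_je^{-tx_{ij}^{7+s}}\big]\Big\}\frac{dt}{2\sqrt\pi\,t^{3/2}}.\tag{3}$$

The way of averaging matters. Eq. (2) of Ref. [4], read symmetrically in the species and with the standard normalization, assigns to atom $i$ the embedding energy $-d\sqrt\rho$, with $d=d_0+c_i\Delta d$ and $\rho=\langle\rho_i^0\rangle+c_i\Delta\rho$. In the bulk at $c=1/2$ one has $d=403.6$, $\Delta d=73.16$, $\rho=154.7$ and $\Delta\rho=45.5$. The second derivative of this term in $c_i$ is

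$$-\Delta d\,\Delta\rho/\sqrt\rho+d\,\Delta\rho^2/4\rho^{3/2}=-159 .$$

The neighbours add 10 and the entropy adds 103 at 300 K, so the total is negative. That functional thus contains a self-interaction which makes it nonconvex and drives sites towards pure Au or Ag. This may explain the poor convergence reported. In Eq. (2) above, $\langle E\rangle$ is linear in each $c_i$, and the following holds.

**Result 1.** *For every profile, every $c$ and every $T\ge300$ K, the Hessian of $\Phi$ is at least $m=4k_BT-100\ \mathrm{meV}>0$.*

*Proof.* Let $D_i$ denote the difference between $\sigma_i=1$ and $\sigma_i=0$. Put $J_{ij}(\sigma)=D_iD_jE$ and $J_{ii}=0$. The Hessian of $\langle E\rangle$ is $\langle J\rangle$, and that of $\Psi$ is at least $4k_BT$. It suffices to prove

$$y^TJ(\sigma)y\ge-100\,|y|^2\quad\text{for all }\sigma,\ y.\tag{4}$$

The proof extracts positive squares from the pair term and from the curvature of the embedding, and then bounds what remains.

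Extend $y$ by zero to the whole lattice, and let $A_k$ be the adjacency matrix of shell $k$. Define

$$P_k=(v^1-v^0)^2,\qquad g_l=d_1\sqrt{\rho_l^1}-d_0\sqrt{\rho_l^0},\qquad U_{lj}=D_jg_l .$$

Changing atom $j$ to Au changes $\rho_l^s$ by $\delta_k^s=x_k^{6+s}(x_k-1)$. Thus $\delta_1^0=3.3137$, $\delta_1^1=4.6863$ and $\delta_2^s=0$. For $k\ge3$, $\delta_k^s=-x_k^s\eta_k$ with $\eta_k=x_k^6(1-x_k)$.

For an atom $l$ of species $s$ and density $\rho=\rho_l^s$, put

$$d\nu_l=\frac{d_se^{-t\rho}\,dt}{2\sqrt\pi\,t^{3/2}},\qquad a_{lj}=\tau_j\big(1-e^{-t\tau_j\delta^s_{lj}}\big),\qquad\tau_j=1-2\sigma_j .$$

The Laplace representation then gives the identity

$$y^TJy=\sum_kP_k\,y^TA_ky-2\sum_{l,j}U_{lj}y_ly_j+\sum_l\int\Big[\Big(\sum_ja_{lj}y_j\Big)^2-\sum_ja_{lj}^2y_j^2\Big]d\nu_l.\tag{5}$$

TABLE I. Numbers of neighbours and constants for each shell. The wedge is $\Delta Z\le-|\Delta Y|$. A ridge atom has seven nearest neighbours.

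| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| bulk | 12 | 6 | 24 | 12 | 24 | 8 | 48 |
| wedge | 7 | 2 | 10 | 7 | 8 | 2 | 20 |
| ridge atom, at most | 7 | 4 | 14 | 7 | 16 | 6 | 28 |
| top layer of $(1\times1)$ | 7 | 4 | 14 | 7 | 12 | 6 | 24 |
| $P_k$ | 55.941 | 3.930 | 0.682 | 0.187 | 0.068 | 0.029 | 0.014 |
| $\eta_k$ | | | 0.05437 | 0.03661 | 0.02352 | 0.01565 | 0.01086 |
| $M_k$ | 2.5 | $P_2$ | 0.28 | −0.28 | −0.28 | −0.42 | −0.14 |
| $r_k$ | | 0 | 0.28 | 0.25 | 0.16 | 0.30 | 0.13 |

*(i) A reference interaction.* Let $M=\sum_kM_kA_k$, with $M_k$ from Table I. Counting common neighbours gives

$$A_1^2=12+4A_1+4A_2+2A_3+A_4,$$
$$A_1A_3=4A_1+4A_2+2A_3+4A_4+2A_5+3A_6+A_7 .$$

Hence, with $\omega=P_2-0.56\ge3.37$,

$$M-0.44A_1^2+6\omega+3.36=1.94A_1+\omega(A_2+6)-0.14A_1A_3-0.16A_1^2 .$$

In Fourier space, with $C_\alpha=\cos(q_\alpha a/2)$ along the cubic axes, $A_1=4(C_1C_2+C_2C_3+C_3C_1)\in[-4,12]$ and $|A_3|\le24$. Also $A_2+6=4\sum C_\alpha^2\ge\max(A_1,-2A_1)$. The right side is therefore at least $0.03A_1$ where $A_1\ge0$, and at least $0.8|A_1|$ where $A_1<0$. With $S_l=(A_1y)_l$, this gives

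$$y^TMy\ge0.44\sum_lS_l^2-23.6\,|y|^2.\tag{6}$$

*(ii) Ranges of the densities.* An atom has $z=7$, 9 or 11 nearest neighbours if it is at the top of its column, and $z=12$ otherwise. Write $\rho^0=N+F+F'$ and $\rho^1=\sqrt2N+F$, where $N$ is the first-shell part of $\rho^0$. The wedge below any atom is occupied, so Table I gives

$$4.77\le F\le14.61,\qquad0.87\le F'\le2.96 .$$

For ridge atoms, $F\le9.14$ and $F'\le1.80$. It follows that $0.718\le\rho^0/\rho^1\le0.77$. The slopes $\alpha_s=d_s/2\sqrt{\rho^s}$ then satisfy

$$14.8\le\alpha_0\le23.4,\qquad1.016\le\alpha_1/\alpha_0\le1.053.\tag{7}$$

Define

$$2u=\frac{2062.82}{\sqrt{\rho^1}}-\frac{1216.19}{\sqrt{\rho^0}},\qquad\kappa^0=\frac{1007.52}{(\rho^0)^{3/2}},\qquad\kappa^1=\frac{2416.74}{(\rho^1)^{3/2}},$$

that is, $u=\alpha_1\delta_1^1-\alpha_0\delta_1^0$ and $\kappa^s=d_s(\delta_1^s)^2/4(\rho^s)^{3/2}$. The density ratio implies $0<\kappa^1-\kappa^0\le0.383\kappa^1$. The function $u$ decreases with $N$ and $F$ and increases with $F'$. Evaluation at the ends of the intervals gives the range of $2u$, and the bounds $\kappa_-\le\kappa^s\le\kappa_+/1.002$, in Table II.

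TABLE II. The four classes of atoms. The last two columns are derived in steps (iii) and (iv).

| class | $N$ | $2u$ | $\kappa_-$ | $\kappa_+$ | $W$ | $r_1$ |
|---|---|---|---|---|---|---|
| $z=7$, at most one Au nearest neighbour | 56–59.32 | 58.6–71.4 | 1.71 | 3.15 | 37.7 | 1.21 |
| $z=7$, otherwise | 62.62–79.2 | 58.6–67.4 | 1.17 | 3.15 | 30.5 | 1.21 |
| $z=9$ | 72–101.83 | 51.4–63.7 | 0.77 | 2.21 | 22.0 | 0.89 |
| $z\ge11$ | 88–135.77 | 44.6–57.2 | 0.53 | 1.65 | 20.2 | 0.77 |

*(iii) Completing squares.* The Cauchy–Schwarz inequality against the function $t$ gives

$$\int\Big(\sum_ja_{lj}y_j\Big)^2d\nu_l\ge\kappa^s\Big(\sum_j\theta_{lj}y_j\Big)^2,\qquad\theta_{lj}=\frac{\delta^s_{lj}}{\delta_1^s}\int_0^1\Big(\frac{\rho}{\rho+\lambda\tau_j\delta_{lj}^s}\Big)^{3/2}d\lambda .$$

Put $b=P_1-M_1-2u$, and split it as $b'+b''$ with $b'=b\kappa_-/(\kappa_-+0.44)$. Then

$$\kappa_-\Big(\sum_j\theta_{lj}y_j\Big)^2+0.44S_l^2\ge-b'y_l\sum_j\theta_{lj}y_j-b''y_lS_l-Wy_l^2,\tag{8}$$

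where $W$ is the tabulated bound on $b^2/[4(\kappa_-+0.44)]$. Always $b'\ge-14.4$. Moreover $b'\le0$, $1.31$ and $4.9$ for $z=7$, $9$ and $\ge11$ respectively.

*(iv) The remainders.* After Eqs. (6) and (8) are used in Eq. (5), the remaining off-diagonal terms are $\sum R_{lj}y_ly_j$, summed over ordered pairs of atoms. In the first shell,

$$R_{lj}=-2(U_{lj}-u)-b'(\theta_{lj}-1)=\tau_j\big[\kappa^1-\kappa^0+b'|\theta_{lj}-1|\big],$$

where Taylor's theorem places $\kappa^1-\kappa^0$ at an intermediate density. Here $|\theta_{lj}-1|\le3\delta_1^s/4\rho^s_{\min}$, which is at most $0.042$, $0.033$ and $0.028$ for $z=7$, $9$ and $\ge11$. The two contributions have opposite signs when $b'<0$. Hence $|R_{lj}|\le r_1$, as listed for the class of $l$.

In the second shell $R_{lj}=0$. For $k\ge3$ one has $|\theta_{lj}|\le0.303\eta_k$, and the mean value theorem gives

$$R_{lj}=P_k-M_k-2\eta_k(\alpha_0-x_k\alpha_1)+b'|\theta_{lj}|.$$

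By Eq. (7), $(P_k-M_k-R_{lj})/\eta_k$ lies between $29.6(1-1.053x_k)-1.5$ and $46.8(1-1.016x_k)+4.4$. This yields $|R_{lj}|\le r_k$ of Table I.

Finally, $\int a_{lj}^2d\nu_l$ is a second difference of $-d_s\sqrt\rho$, centred on the density with atom $j$ flipped. In the first shell it is at most $1.002\kappa^s$ at that density, and hence at most $\kappa_+$. The other shells together contribute less than $0.04$ to the coefficient of $y_j^2$.

*(v) Summation.* Use $2|y_ly_j|\le y_l^2+y_j^2$. The first-shell terms charge an atom $zr_1/2$, plus $\kappa_++r_1/2$ for each nearest neighbour. The latter is at most 3.76, 2.66 or 2.04 for a neighbour with $z=7$, $9$ or $\ge11$. Inspection of the three adjacent columns shows that the worst numbers of such neighbours are $(2,4,1)$, $(2,4,3)$, $(4,0,7)$ and $(1,4,7)$ for an atom with $z=7,9,11,12$. The resulting charges are at most 24.5, 28.3, 33.6 and 33.4.

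By Table I, the other shells cost at most 13.8 for a ridge atom and 22.3 for any atom. The coefficient of $-y_l^2$ is therefore at most

$$\begin{aligned}z=7:&\quad23.6+37.7+24.5+13.8=99.6,\\z=9:&\quad23.6+22.0+28.3+22.3=96.2,\\z\ge11:&\quad23.6+20.2+33.6+22.3=99.7 .\end{aligned}$$

This proves Eq. (4). ∎

Convexity settles the convergence of the exchange method. Let one step choose a uniformly random pair of active nearest neighbours $p,q$ and minimize $\Phi$ at fixed $c_p+c_q$.

**Result 2.** *Fix $T\ge300$ K, a profile, and a coverage at which the active region contains both species. Then $\Phi$ has exactly one equilibrium $c^*$, and the exchange steps converge to it with probability one from every initial state. The equilibrium has all the symmetries of the profile.*

*Proof.* Uniqueness follows from Result 1, and symmetry follows from uniqueness. Let $\psi(c)$ be the expected decrease of $\Phi$ in one step. It is continuous and nonnegative.

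Suppose $\psi(c)=0$. The entropy has infinite slope at 0 and 1, so a site with either value could only have active neighbours with the same value. The active region is connected and contains both species, so all $c_i$ lie in $(0,1)$. Then $\partial_p\Phi=\partial_q\Phi$ for all pairs, and $c=c^*$.

Since $\Phi$ is bounded, the sum of $\psi$ along the iteration has finite expectation. Thus $\psi\to0$ almost surely, and compactness gives $c\to c^*$. ∎

In particular, the equilibrium is uniform along each row and has the period of the profile. Ordered Au rows can be imposed by the surface geometry, but they cannot form spontaneously.

The profile can now be optimized as well. Let $\Theta$, $Q$ and $f$ be the amount of Au, the number of active atoms and the free energy per $(1\times1)$ cell. Take the closure of the set of triples $(\Theta,Q,f)$ over all $c$ and all profiles with heights at most $H$, *of any period*. Let $f^*(\Theta,Q)$ be the least $f$ in this set at given attainable $\Theta$ and $Q$.

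**Result 3.** *At fixed $T\ge300$ K, $f^*(\Theta,Q)$ is given to within $\varepsilon$ by a linear program that can be constructed in a number of operations polynomial in $H$ and $1/\varepsilon$. Its solution gives a surface attaining this accuracy, made of at most three coexisting periodic structures.*

*Proof.* The obstacle is that the equilibrium composition of an atom depends on the whole profile. Result 1 allows this dependence to be truncated.

Let $G=\Phi-\mu\sum c_i$, with minimizer $c^*(\mu)$, and let $h_i=\partial_i\langle E\rangle$. The Hessians satisfy $\gamma\Psi''\le G''\le B\Psi''$. Here $\gamma=m/4k_BT$ and $B=1+\sup\|J\|/4k_BT$, and both are independent of the profile. Start from $c^0_i=1/2$ and iterate

$$\ln\frac{c_i^{n+1}}{1-c_i^{n+1}}=\Big(1-\frac1B\Big)\ln\frac{c_i^n}{1-c_i^n}+\frac{\mu-h_i(c^n)}{Bk_BT}.\tag{9}$$

This is mirror descent, and its analysis follows Ref. [15]. Put $\mathcal D(c,c')=\Psi(c)-\Psi(c')-\nabla\Psi(c')\cdot(c-c')$. Step (9) minimizes $\nabla G(c^n)\cdot c+B\mathcal D(c,c^n)$, so the two Hessian bounds give

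$$0\le G(c^{n+1})-G(c^*)\le(B-\gamma)\mathcal D(c^*,c^n)-B\mathcal D(c^*,c^{n+1}).$$

Initially $\mathcal D\le k_BT\ln2$ per atom, and always $\mathcal D\ge2k_BT|c-c'|^2$. The root mean square (rms) error is therefore below $\xi$ after $n=O(\ln\xi^{-1})$ steps, uniformly in $\mu$ and in the profile.

Each $h_i$ involves only columns within distance six. The contribution of one column to $\Theta$, $Q$ and $f$ at $c^n$ thus depends only on $\mu$ and on a *window* $w$ of $12n+7$ heights. Call these contributions, doubled to refer to one cell, $\Theta_{w\mu}$, $Q_w$ and $f_{w\mu}$. There are at most $H2^{12n+6}=H\xi^{-O(1)}$ windows.

Restrict $\mu$ to a grid of spacing $m\xi$ covering $|\mu|\le\sup|h_i|+k_BT\ln\xi^{-1}$. Every $c^*(\mu)$ is then within $\xi$, in rms, of its value at a grid point. Inside the range this holds because strong convexity makes $c^*(\mu)$ Lipschitz with constant $1/m$. Outside it, all $c_i^*$ are within $\xi$ of 0, or all are within $\xi$ of 1.

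As in the theory of one-dimensional ground states [13], regard each window as a directed edge from its first $12n+6$ heights to its last $12n+6$. Profiles correspond to closed walks. The program is to minimize $\sum p_{w\mu}f_{w\mu}$ over $p\ge0$, subject to conservation of flow at every vertex for each $\mu$, and to

$$\sum p_{w\mu}=1,\qquad\sum p_{w\mu}Q_w=Q,\qquad\Big|\sum p_{w\mu}\Theta_{w\mu}-\Theta\Big|\le2H\xi.\tag{10}$$

Call its value $f_{\rm LP}$. The energy is Lipschitz in $c$, and the entropy is Hölder continuous with exponent $1/2$. A change of $c$ by a total of $2H\xi$ per cell therefore changes $f$ by at most $CH\sqrt\xi$, where $C$ depends only on $T$.

Given any profile and coverage, replace the equilibrium composition by $c^n$ at the appropriate grid point. The window frequencies then give a feasible $p$. By compactness this extends to limits of profiles, so $f_{\rm LP}\le f^*+CH\sqrt\xi$.

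Conversely, an optimal flow is a mixture of cycles. Fixing its normalization, thickness and coverage imposes three linear equations on the cycle weights, so three cycles suffice. Long stretches of these periodic structures, joined by ramps of width $O(H)$, realize the mixture in the limit. Correcting the coverage changes $c$ by at most $2H\xi$ per cell. Hence $f^*\le f_{\rm LP}+CH\sqrt\xi$. Take $\xi=(\varepsilon/CH)^2$. ∎

The degree of this polynomial is very large, because $m$ is a worst-case bound. A calculation with short windows can nevertheless be certified. For any rule assigning concentrations in $(0,1)$ from a window, Result 1 gives

$$G(c)-\frac1{2m}\sum_i(\partial_iG)^2\le\min G\le G(c).\tag{11}$$

Both bounds are sums of window terms. Two minimum mean cycle calculations [13] therefore bracket the optimum over all profiles at given $\mu$, with a gap quadratic in the residual of the rule.

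It remains to see what the model says about burrowing. On the $(1\times1)$ surface of pure Ag, Eq. (1) gives substitution energies for one Au atom of about $-865$ in the top layer, $-1025$ in the second layer and $-941$ in the bulk. This agrees with the subsurface preference found in Refs. [3,4]. The preference for the second layer over the first survives at all coverages.

**Result 4.** *On the $(1\times1)$ surface, under the conditions of Result 2, the equilibrium Au concentration of the second layer exceeds that of the top layer.*

*Proof.* By Result 2, layer $l=1,2,\dots$ has a uniform concentration $c_l=1-e_l$. Active layers satisfy $k_BT\ln(c_l/e_l)=\mu-h_l$. Suppose that $c_1\ge c_2$. It suffices to deduce $h_1>h_2$, which is a contradiction. From Eq. (1),

$$h_i=-\langle g_i\rangle+\sum_j\langle t_{ji}\rangle,\qquad t_{ji}=(v^1-v^0)v^{\sigma_j}-d_{\sigma_j}D_i\sqrt{\rho_j^{\sigma_j}} .$$

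In layers 1 to 4, a top atom has $(2,4,1,0)$ nearest neighbours and a second-layer atom has $(4,2,4,1)$. Beyond the first shell, the sums of $(x^6,x^7,x^8)$ are $(10.573,8.919,7.744)$ in layer 1 and $(12.201,10.148,8.690)$ in layer 2. Deeper they are at most $(17.563,14.608,12.524)$.

*The terms $g$.* By Eq. (7), changing a distant atom to Au does not decrease $g$. With all nearest neighbours Au, the sums above give $g_2\ge1715.29$ and $g_1\le1371.63$. By Table II, each Ag nearest neighbour lowers $g_2$ by at most 28.6 and $g_1$ by at least 29.3. Thus

$$\langle g_2\rangle-\langle g_1\rangle\ge343.6-55.8e_1+60e_2-85.1e_3-28.6e_4.\tag{12}$$

*The first two shells.* Five nearest neighbour terms, two in layer 1, two in layer 2 and one in layer 3, can be paired between $h_1$ and $h_2$. Each pair differs by $c_2-c_1$ times an averaged second difference of $-d\sqrt\rho$, which lies in $[0,\kappa_+]$. Together they contribute at least $-11.25(e_2-e_1)$.

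The unpaired terms are bounded by inserting the extreme densities:

- $h_1$ has two in layer 2, each at least $62.7-28.2e_2$.
- $h_2$ has two in layer 1, each at most $56.7-26e_1$.
- $h_2$ has three in layer 3 and one in layer 4, each at most $79.2-33.1e_l$.

The second shell contributes exactly $2P_2(e_2-e_1+e_4-e_3)$. Adding all of these to Eq. (12) gives at least

$$38.8-0.42e_1+0.2e_2+6.3e_3+12.3e_4>38.3 .$$

*Shells 3 to 7.* Here $t_{ji}=(v^1-v^0)v^s+\alpha_sx_k^s\eta_k$, with $s=\sigma_j$ and $\alpha_s$ taken at an intermediate density. The ranges of step (ii) give:

| atom $j$ | bound on $(\alpha_0,\alpha_1)$ | bound on $t_{ji}$ for $k=3,\dots,7$ |
|---|---|---|
| any | $\ge(14.8,15.3)$ | $\ge1.19,\ 0.62,\ 0.32,\ 0.17,\ 0.10$ |
| below the top layer | $\le(19.0,19.4)$ | $\le1.94,\ 0.79,\ 0.48,\ 0.31,\ 0.22$ |
| in the top layer | $\le(23.4,24.1)$ | $\le2.15,\ 0.95,\ 0.58,\ 0.38,\ 0.26$ |

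A top atom has $(14,7,12,6,24)$ such neighbours. A second-layer atom has the same numbers below the top layer, and $(4,0,4,0,8)$ in it. These shells therefore contribute at least $-17.4-13.0$.

Altogether $h_1-h_2>7$, which is the required contradiction. ∎

The physical reason is that Au supplies more density to its nearest neighbours than Ag does, and the square root rewards this most where the coordination is lowest. A second-layer site touches four atoms with $z=7$, whereas a top site touches only two. Within this model, a change of growth mode above one monolayer cannot be attributed to a reversal of the Au enrichment between the first two layers of the flat surface.

To conclude, exact averaging of the embedding energy makes AEMF for Au on Ag(110) a strongly convex problem at room temperature. Atomic exchange then always converges, and subsurface enrichment holds at every coverage. The self-optimization proposed in Ref. [4] is achieved, with a global error bound, for all structures elongated along the rows. The program has not been run here, so the optimal profile at a given coverage is not identified. Extending the guarantees to clusters of finite length, relaxations, vibrations and correlations beyond mean field remains open.
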